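\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newcommand{\iso}{\overset{\sim}{\rightarrow}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ann}{\operatorname{Ann}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}

\begin{document}

\title[Simple Modules for Relative Yangians]{Simple Modules for Relative Yangians (Family Algebras) and the Casselman-Osborne Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}

\medskip

Let $\fg$ be a complex semisimple Lie algebra and $V$ a finite dimensional $\fg$ module. Joseph proved that the simple modules of the relative Yangian $(\End V\otimes U(\fg))^\fg$ are, without repetition, the non-zero spaces $\Hom_\fg(M(\lambda),V\otimes L(\mu))$ with $\lambda$ dominant.

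We give a short proof which uses neither the Bernstein-Gelfand equivalence nor the theorems of Kostant and Duflo on which that equivalence rests. It comes down to one observation: a bimodule without $\fg$ invariants acquires no highest weight vector of weight $\lambda$ when tensored with $M(\lambda)$. This is read off from the standard complex of a Borel subalgebra by comparing central characters. Singular and non-integral weights need no separate treatment.

\section{Introduction and Preliminaries}

All vector spaces are complex, and $0\in\mathbb N$. A statement is cited by the number of the subsection which contains it.

\subsection{}\label{1.1}

Let $\fg$ be a semisimple Lie algebra, $U$ its enveloping algebra and $Z$ the centre of $U$. Fix a finite dimensional $\fg$ module $V$, let $\fg$ act on $\End V$ and on $U$ by commutators, and set $B=(\End V\otimes U)^\fg$.

This algebra is the strongly commuting algebra of Kostant \cite{K3}, the quantum family algebra of Kirillov \cite{Ki} and the relative Yangian of Joseph \cite{J}. Khoroshkin and Nazarov \cite{KN}, building on \cite{KNV}, constructed simple modules for algebras of this kind through Mickelsson algebras and applied them to Yangians. The classification of the simple $B$ modules in all types is \cite[Thm.~1.7]{J}. Our purpose is to give a simpler proof of that theorem.

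\subsection{}\label{1.2}

Choose a Borel subalgebra $\fb=\fh\oplus\fn$, with positive roots $\Delta^+$, half sum $\rho$, weight lattice $P$ and Weyl group $W$. Put $w.\mu=w(\mu+\rho)-\rho$, and write $\mu>\nu$ if $\mu-\nu$ is a non-empty sum of positive roots. Let $M(\mu)$ be the Verma module generated by a highest weight vector $v_\mu$ of weight $\mu$, and $L(\mu)$ its simple quotient.

Let $\overline{\mathscr O}$ be the category of $\fg$ modules on which $\fh$ acts semisimply and $\fb$ locally finitely. Its finitely generated objects form the category $\mathscr O$.

Call $\lambda\in\fh^*$ dominant if $\alpha^\vee(\lambda+\rho)$ is not a negative integer for any $\alpha\in\Delta^+$. \emph{A dominant $\lambda$ is fixed throughout}, and $\Lambda:=\lambda+P$.

We use the theorems of Poincar\'e-Birkhoff-Witt, Lie and Weyl, the standard complexes for Lie algebra homology and cohomology \cite[7.7]{W}, and the following three textbook facts.

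\medskip

(a) For $z\in Z$ there is $\gamma(z)\in U(\fh)$ with $z-\gamma(z)\in U\fn$, so that $z$ acts on $M(\mu)$ by $\chi_\mu(z):=\mu(\gamma(z))$. One has $\chi_\mu=\chi_\nu$ if and only if $\mu\in W.\nu$ \cite[1.7, 1.10]{Hu}.

(b) Every module in $\mathscr O$ has a finite composition series, with factors of the form $L(\mu)$ \cite[1.3, 1.11]{Hu}.

(c) No $\mu\in W.\lambda$ satisfies $\mu>\lambda$ \cite[3.4, 3.5]{Hu}.

\subsection{}\label{1.3}

As in \cite[1.2]{J}, give $B$ the multiplication which it inherits from the smash product $\End V\ltimes U$. This is the restriction to $B$ of the rule
$$(e\otimes u)(e'\otimes u')=ee'\otimes u'u.$$
The antipode of $U$ carries it to componentwise multiplication. Set
$$U_\lambda=U/U\ker\chi_\lambda,\qquad B_\lambda=(\End V\otimes U_\lambda)^\fg .$$
In \cite{J} the algebra $U_\lambda$ is defined as $U/\ann M(\lambda)$. The two definitions agree by a theorem of Duflo, which we shall recover in \ref{3.4}.

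For a $\fg$ module $N$, let $\End V\otimes U_\lambda$ act on $\Hom(M(\lambda),V\otimes N)$ by
$$(e\otimes u)\varphi=(e\otimes 1)\circ\varphi\circ u.\eqno{(*)}$$
This action is $\fg$ equivariant, so it makes $\Hom_\fg(M(\lambda),V\otimes N)$ a left $B_\lambda$ module, functorially in $N$. A $\fg$ homomorphism $\varphi$ commutes with $u$, so this is the module structure obtained in \cite[1.3, 1.7]{J} from the action of the smash product on $V\otimes N$.

\subsection{}\label{1.4}

Set $S(\mu)=\Hom_\fg(M(\lambda),V\otimes L(\mu))$.

\begin{thm}[Joseph]

\

(i) Each simple $B_\lambda$ module is isomorphic to $S(\mu)$ for some $\mu\in\Lambda$.

(ii) Each $S(\mu)$ is either zero or a simple $B_\lambda$ module.

(iii) If $S(\mu)$ and $S(\mu')$ are non-zero and isomorphic, then $\mu=\mu'$.
\end{thm}

\textbf{Remark.} As $\lambda$ varies this accounts for all simple $B$ modules. Indeed $B$ has countable dimension, so $1\otimes Z$ acts on a simple module by a character, and every character of $Z$ is $\chi_\lambda$ for some dominant $\lambda$.

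\subsection{}\label{1.5}

The proof in \cite[Sects.~2--5]{J} adapts the Bernstein-Gelfand equivalence \cite{BG} and follows projective covers through three pairs of adjoint functors. It quotes the Duflo-Joseph theorem, which says that $U_\lambda$ maps isomorphically onto the algebra of $\ad\fg$ finite endomorphisms of $M(\lambda)$.

The shortest earlier route known to us starts from the same theorem. Hausel \cite[Sect.~1]{Ha} uses it to identify a central reduction of $B$ with the endomorphism algebra of a Verma module tensored by a finite dimensional module. From there Theorem \ref{1.4} follows by a standard argument on projective modules, recalled in Section 4. On this route the whole difficulty lies in the Duflo-Joseph theorem. Its usual proof \cite[18.2]{E} needs Kostant's results \cite{K2} that $U$ is free over $Z$, that the invariants of positive degree generate a prime ideal of $S(\fg)$, and that a simple module $E$ occurs $\dim E_0$ times in $U_\lambda$, followed by a growth estimate.

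Sections 2 and 3 replace all of this by a vanishing argument. For a bimodule $X$ we compare $X$ with $X^\fg\otimes U_\lambda$. The kernel and cokernel of the multiplication map have no invariants, and Lemma \ref{3.2} shows that such bimodules can be ignored. No multiplicity is computed, and neither the nilpotent cone nor the flag variety appears.

The ingredients have precedents. Lemma \ref{2.1} is due to Casselman and Osborne \cite{CO}. Lemma \ref{2.2} is a familiar form of the projectivity of $M(\lambda)$, and the weight argument in \ref{2.3} goes back to Bott and Kostant \cite{K1}. Koszul complexes were combined with Bott's theorem by Hesselink \cite{He}, and by Mili\v ci\'c and Taylor in their calculation of the global twisted differential operators on the flag variety \cite[Chap.~2, Sect.~6]{M}. That calculation suggested our use of the complex in \ref{3.1}. The statement of Proposition \ref{3.3} is part of the theory of \cite{BG}, where it depends on the Duflo-Joseph theorem. Our contribution is its direct proof in \ref{3.2} and \ref{3.3}, which we have not seen elsewhere.

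\section{Two Consequences of the Casselman-Osborne Lemma}

\subsection{}\label{2.1}

For a $\fb$ module $Y$, the cohomology $H^q(\fn,Y)$ is computed by the complex $\Hom(\wedge^\bullet\fn,Y)$, on which $\fh$ acts. We include the proof of the next lemma since it is so short.

\begin{lemma}
If the weight space $H^q(\fn,L(\mu))_\xi$ is non-zero, then $\mu\in W.\xi$.
\end{lemma}

\begin{proof}
Take $z\in Z$. We claim that $z$ and $\gamma(z)$ act alike on $H^q(\fn,N)$, for every $\fg$ module $N$. For $q=0$ this holds because $z-\gamma(z)\in U\fn$. For $q>0$ embed $N$ in an injective $U$ module $I$. Since $U$ is free over $U(\fn)$, the module $I$ is injective over $U(\fn)$. So the connecting map $H^{q-1}(\fn,I/N)\rightarrow H^q(\fn,N)$ is surjective. It commutes with $Z$ and with $\fh$, and the claim follows by induction. Taking $N=L(\mu)$ gives $\chi_\mu=\chi_\xi$, and \ref{1.2}(a) applies.
\end{proof}

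\subsection{}\label{2.2}

For a $\fb$ module $Y$ on which $\fh$ acts semisimply, set
$$\Gamma^q(Y)=H^q(\fn,Y)_\lambda .$$
The complex $\Hom(\wedge^\bullet\fn,Y)_\lambda$ is exact in $Y$ and commutes with directed unions. Hence the $\Gamma^q$ give long exact sequences and take directed unions to direct limits. If $N\in\overline{\mathscr O}$, then evaluation at $v_\lambda$ identifies $\Hom_\fg(M(\lambda),N)$ with $\Gamma^0(N)$.

\begin{lemma}
If $N\in\overline{\mathscr O}$, then $\Gamma^q(N)=0$ for all $q>0$. In particular $\Gamma^0$ is exact on $\overline{\mathscr O}$.
\end{lemma}

\begin{proof}
As $N$ is a directed union of modules in $\mathscr O$, by \ref{1.2}(b) we may assume $N=L(\mu)$. Suppose $\Gamma^q(N)\neq0$ with $q>0$. Then $\lambda$ is a weight of $\Hom(\wedge^q\fn,L(\mu))$, so $\mu>\lambda$. Also $\mu\in W.\lambda$, by Lemma \ref{2.1}. This contradicts \ref{1.2}(c).
\end{proof}

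\subsection{}\label{2.3}

Call $Y$ \emph{acyclic} if $\Gamma^q(Y)=0$ for all $q$, including $q=0$. If two terms of a short exact sequence are acyclic, then so is the third. Let $\mathbb C_\xi$ denote the one dimensional $\fb$ module of weight $\xi$.

\begin{lemma}
Let $E$ be a locally finite $\fg$ module with $E^\fg=0$. Then the $\fb$ module $E\otimes\wedge^p\fb\otimes\mathbb C_\lambda$ is acyclic, for all $p$.
\end{lemma}

\begin{proof}
The module $E$ is a direct sum of finite dimensional modules $L(\nu)$ with $\nu\neq0$. The $\fb$ module $\wedge^p\fb$ has a finite filtration with quotients $\mathbb C_\beta$, where each $\beta$ is a (possibly empty) sum of distinct positive roots. So it is enough to prove the vanishing of
$$\Gamma^q(L(\nu)\otimes\mathbb C_{\beta+\lambda})=H^q(\fn,L(\nu))_{-\beta}.$$

If this space is non-zero, Lemma \ref{2.1} gives $\nu+\rho=w(\rho-\beta)$ for some $w\in W$. Now $\rho-\beta$ has the form $\frac12\sum_{\alpha\in\Delta^+}\pm\alpha$, and $W$ permutes the weights of this form. Hence $-\nu$ is a sum of positive roots. Since $(\nu,\alpha)\geq0$ for all $\alpha\in\Delta^+$, we obtain $(\nu,\nu)\leq0$, contrary to $\nu\neq0$.
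\end{proof}

\section{The Invariants of a Bimodule}

In this section a \emph{bimodule} is a $U$ bimodule $X$ on which the adjoint action $(\ad y)x=yx-xy$ of $\fg$ is locally finite. No other finiteness is assumed. We write $X^\fg$ for the invariants of this action. By complete reducibility $X\mapsto X^\fg$ is exact.

\subsection{}\label{3.1}

For $y\in\fb$ set $\tilde y=y-\lambda(y)\in U$. A bimodule $X$ is a right $\fb$ module through $x\mapsto x\tilde y$. Its standard homology complex has terms $C_p=X\otimes\wedge^p\fb$ and differential
\begin{align*}
\partial(x\otimes y_1\wedge\dots\wedge y_p)={}&\sum_i(-1)^{i-1}x\tilde y_i\otimes y_1\wedge\cdots\widehat{y_i}\cdots\wedge y_p\\
&+\sum_{i<j}(-1)^{i+j}x\otimes[y_i,y_j]\wedge y_1\wedge\cdots\widehat{y_i}\cdots\widehat{y_j}\cdots\wedge y_p .
\end{align*}
Left multiplication on $X$ commutes with $\partial$, so the homology groups $T_p(X)$ are $\fg$ modules. A short exact sequence of bimodules gives a long exact sequence of these, and
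$$T_0(X)=X\Big/\sum_{y\in\fb}X\tilde y=X\otimes_UM(\lambda).$$

There is a second action of $\fb$ on $C_p$, obtained by viewing it as the tensor product $X\otimes\wedge^p\fb\otimes\mathbb C_\lambda$ with the adjoint action on $X$. Explicitly
$$y*(x\otimes\omega)=yx\otimes\omega-x\tilde y\otimes\omega+x\otimes(\ad y)\omega .$$
Put $\epsilon_y(x\otimes\omega)=x\otimes y\wedge\omega$. The formula for $\partial$ gives Cartan's identity
$$(\partial\epsilon_y+\epsilon_y\partial)(x\otimes\omega)=x\tilde y\otimes\omega-x\otimes(\ad y)\omega,$$
and therefore
$$y*c=yc-(\partial\epsilon_y+\epsilon_y\partial)c,\qquad y\in\fb,\ c\in C_p.\eqno{(*)}$$

Thus \emph{the action $*$ commutes with $\partial$ and agrees on homology with left multiplication.} This action is locally finite and $\fh$ acts semisimply under it. It follows that $T_p(X)\in\overline{\mathscr O}$.

\subsection{}\label{3.2}

\begin{lemma}
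If $X$ is a bimodule with $X^\fg=0$, then $\Gamma^0(T_p(X))=0$ for all $p$.
\end{lemma}

\begin{proof}
Give $C_p$ the action $*$. It is acyclic by Lemma \ref{2.3}. Let $D_p\subset K_p\subset C_p$ be the boundaries and the cycles. By \ref{3.1}$(*)$ we have exact sequences of $\fb$ modules
$$0\rightarrow D_p\rightarrow K_p\rightarrow T_p(X)\rightarrow0,\qquad 0\rightarrow K_p\rightarrow C_p\rightarrow D_{p-1}\rightarrow0 .$$

Suppose that $D_p$ is acyclic. This is so for $p\geq\dim\fb$, when $D_p=0$. The first sequence gives
$$\Gamma^q(K_p)\iso\Gamma^q(T_p(X)),\quad\text{for all }q .$$
The left side vanishes for $q=0$, since $K_p\subset C_p$. The right side vanishes for $q>0$, by Lemma \ref{2.2}. So both $K_p$ and $T_p(X)$ are acyclic. By the second sequence so is $D_{p-1}$, and we conclude by descending induction on $p$.
\end{proof}

\subsection{}\label{3.3}

\begin{prop}
Let $X$ be a bimodule annihilated on the right by $\ker\chi_\lambda$. Then $x\mapsto x\otimes v_\lambda$ is a bijection of $X^\fg$ onto $\Gamma^0(X\otimes_UM(\lambda))$.
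\end{prop}

\begin{proof}
Regard $X'=X^\fg\otimes U_\lambda$ as a direct sum of copies of the bimodule $U_\lambda$. Elements of $X^\fg$ commute with $U$, so $x\otimes u\mapsto xu$ is a bimodule map $X'\rightarrow X$. Let $K$, $I$, $R$ be its kernel, image and cokernel. The space $U_\lambda^\fg$ is the image of $Z$, hence equals $\mathbb C$. So our map is bijective on invariants, and $K^\fg=R^\fg=0$.

Apply the exact functor $\Gamma^0$ to the exact sequences in $\overline{\mathscr O}$
\begin{gather*}
T_0(K)\rightarrow T_0(X')\rightarrow T_0(I)\rightarrow0,\\
T_1(R)\rightarrow T_0(I)\rightarrow T_0(X)\rightarrow T_0(R).
\end{gather*}
By Lemma \ref{3.2} the terms involving $K$ and $R$ become zero. Hence
$$\Gamma^0(T_0(X'))\iso\Gamma^0(T_0(X)).$$
Finally $T_0(X')=X^\fg\otimes M(\lambda)$, so the left side is $X^\fg\otimes v_\lambda$.
\end{proof}

\subsection{}\label{3.4}

\begin{cor}
For every finite dimensional $\fg$ module $E$, the action of $U_\lambda$ on $M(\lambda)$ induces a bijection
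$$(E\otimes U_\lambda)^\fg\iso(E\otimes\End M(\lambda))^\fg .$$
\end{cor}

\begin{proof}
Make $X=E\otimes U_\lambda$ a bimodule by letting $\fg$ act diagonally on the left, and on the second factor on the right. Then $X^\fg$ is the left side of the assertion, and $X\otimes_UM(\lambda)=E\otimes M(\lambda)$. The right side is $\Hom_\fg(M(\lambda),E\otimes M(\lambda))$, which evaluation at $v_\lambda$ identifies with $\Gamma^0(E\otimes M(\lambda))$. The map is then that of Proposition \ref{3.3}.
\end{proof}

\textbf{Remark.} Since $E$ is arbitrary, this proves the Duflo-Joseph theorem for dominant $\lambda$. In particular the kernel $J$ of $U_\lambda\rightarrow\End M(\lambda)$ satisfies $(E\otimes J)^\fg=0$ for all $E$, so is zero. That is, $\ann M(\lambda)=U\ker\chi_\lambda$.

\section{Proof of the Classification Theorem}

What remains is the standard description of the simple modules over the endomorphism ring of a projective module.

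\subsection{}\label{4.1}

Set $Q=V^*\otimes M(\lambda)\in\mathscr O$. For $N\in\mathscr O$ identify
$$\Hom_\fg(M(\lambda),V\otimes N)=\Hom_\fg(Q,N),$$
by sending $\varphi$ to the map $f\otimes m\mapsto(f\otimes1)\varphi(m)$. The left side is exact in $N$ by Lemma \ref{2.2}. Thus $Q$ is projective in $\mathscr O$, and $S(\mu)=\Hom_\fg(Q,L(\mu))$.

For $b=\sum e_i\otimes u_i\in B_\lambda$, let $b^t$ be the endomorphism $\sum e_i^t\otimes u_i$ of $Q$, where $e_i^t$ is the transpose of $e_i$. Under our identification \ref{1.3}$(*)$ reads
$$b\varphi=\varphi\circ b^t .$$
Since $\End Q=\End V^*\otimes\End M(\lambda)$, Corollary \ref{3.4} with $E=\End V^*$ shows that $b\mapsto b^t$ is a bijection. As $(bb')^t=b'^{\,t}\circ b^t$, it is an isomorphism of left $B_\lambda$ modules
$$B_\lambda\iso\Hom_\fg(Q,Q).\eqno{(*)}$$

\begin{lemma}
If $\varphi\in\Hom_\fg(Q,N)$ is surjective, then $B_\lambda\varphi=\Hom_\fg(Q,N)$.
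\end{lemma}

\begin{proof}
By projectivity every homomorphism $Q\rightarrow N$ is $\varphi\circ a$ for some $a\in\Hom_\fg(Q,Q)$. By $(*)$ we have $a=b^t$ for some $b\in B_\lambda$.
\end{proof}

\subsection{}\label{4.2}

We can now prove Theorem \ref{1.4}.

A non-zero element of $S(\mu)$ is a surjection $Q\rightarrow L(\mu)$, so it generates $S(\mu)$ by Lemma \ref{4.1}. This gives (ii).

The weights of $Q$ lie in $\Lambda$, so $Q$ has a composition series with factors $L(\mu_j)$, $\mu_j\in\Lambda$. Apply the exact functor $\Hom_\fg(Q,\cdot)$. By \ref{4.1}$(*)$ we obtain a finite filtration of the left module $B_\lambda$ with quotients $S(\mu_j)$, each of them zero or simple. A simple $B_\lambda$ module is a quotient of $B_\lambda$, so by the Jordan-H\"older theorem it is one of these. This gives (i).

Finally let $\theta:S(\mu)\rightarrow S(\mu')$ be an isomorphism, take $\varphi\in S(\mu)$ non-zero, and suppose $\mu\neq\mu'$. The image of
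$$(\varphi,\theta(\varphi)):Q\rightarrow L(\mu)\oplus L(\mu')$$
maps onto both of these non-isomorphic simple modules, so it is the whole direct sum. By Lemma \ref{4.1} there is $b\in B_\lambda$ with $b\varphi=0$ and $b\,\theta(\varphi)=\theta(\varphi)$. Then $\theta(\varphi)=\theta(b\varphi)=0$, which is absurd. This gives (iii). \qed

\medskip

\textbf{Remark.} The theorem also covers $(\End V\otimes U_\lambda)^\fg$ with componentwise multiplication. By transposition that algebra is the opposite of the algebra $B_\lambda$ attached to $V^*$. Its simple modules are therefore the duals of the non-zero spaces $\Hom_\fg(M(\lambda),V^*\otimes L(\mu))$.

\section{Dimensions of the Simple Modules}

\subsection{}\label{5.1}

For completeness we recall how the dimensions are obtained, as in \cite[6.1, 6.7]{J}. In the Grothendieck group of $\mathscr O$ write $[L(\mu)]=\sum_\nu a_{\mu,\nu}[M(\nu)]$. The integers $a_{\mu,\nu}$ are those which Kazhdan-Lusztig theory computes.

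\begin{cor}
$\dim S(\mu)=\sum_\nu a_{\mu,\nu}\dim V_{\lambda-\nu}$.
\end{cor}

\begin{proof}
By \ref{1.2}(a) and (c), the space $\Gamma^0(M(\xi))$ is zero unless $\xi=\lambda$, when it has dimension one. The module $V\otimes M(\nu)$ has a filtration by Verma modules in which $M(\xi)$ occurs $\dim V_{\xi-\nu}$ times \cite[3.6]{Hu}. Hence the exact functor $N\mapsto\Gamma^0(V\otimes N)$ takes $M(\nu)$ to a space of dimension $\dim V_{\lambda-\nu}$. It takes $L(\mu)$ to $S(\mu)$.
\end{proof}

\begin{thebibliography}{KNV}

\bibitem[BG]{BG} J. N. Bernstein and S. I. Gelfand, Tensor products of finite and infinite dimensional representations of semisimple Lie algebras. Compositio Math. 41 (1980), 245--285.

\bibitem[CO]{CO} W. Casselman and M. S. Osborne, The $\fn$-cohomology of representations with an infinitesimal character. Compositio Math. 31 (1975), 219--227.

\bibitem[E]{E} P. Etingof, Representations of Lie groups. arXiv:2401.01446.

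\bibitem[Ha]{Ha} T. Hausel, Center of Kostant algebra. arXiv:2509.20159.

\bibitem[He]{He} W. H. Hesselink, Cohomology and the resolution of the nilpotent variety. Math. Ann. 223 (1976), 249--252.

\bibitem[Hu]{Hu} J. E. Humphreys, Representations of semisimple Lie algebras in the BGG category $\mathscr O$. Graduate Studies in Mathematics, 94. American Mathematical Society, 2008.

\bibitem[J]{J} A. Joseph, Modules for relative Yangians (family algebras) and Kazhdan-Lusztig polynomials. arXiv:1310.4033.

\bibitem[KN]{KN} S. Khoroshkin and M. Nazarov, Mickelsson algebras and representations of Yangians. Trans. Amer. Math. Soc. 364 (2012), 1293--1367.

\bibitem[KNV]{KNV} S. Khoroshkin, M. Nazarov and E. Vinberg, A generalized Harish-Chandra isomorphism. Adv. Math. 226 (2011), 1168--1180.

\bibitem[Ki]{Ki} A. A. Kirillov, Introduction to family algebras. Mosc. Math. J. 1 (2001), 49--63.

\bibitem[K1]{K1} B. Kostant, Lie algebra cohomology and the generalized Borel-Weil theorem. Ann. of Math. 74 (1961), 329--387.

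\bibitem[K2]{K2} B. Kostant, Lie group representations on polynomial rings. Amer. J. Math. 85 (1963), 327--404.

\bibitem[K3]{K3} B. Kostant, On the tensor product of a finite and an infinite dimensional representation. J. Funct. Anal. 20 (1975), 257--285.

\bibitem[M]{M} D. Mili\v ci\'c, Localization and representation theory of reductive Lie groups. Manuscript, University of Utah.

\bibitem[W]{W} C. A. Weibel, An introduction to homological algebra. Cambridge Studies in Advanced Mathematics, 38. Cambridge University Press, 1994.

\end{thebibliography}
\end{document}
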